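\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,tikz,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{Structure of $K_4$-minor-free links:\\ a short proof by duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent Ru\'e, Thilikos, and Velona proved that a link has a $K_4$-minor-free diagram if and only if it is a disjoint sum of connected sums of $(2,q)$-torus links. We give a short, self-contained proof that works with the quadrangulation dual to the diagram. Two parallel edges of this quadrangulation exhibit a connected sum. If there are none, the faces around one vertex of maximum degree either contain a subdivision of $K_4$ or show that the diagram is a closed $2$-braid.
\end{abstract}

\noindent{\bf Keywords:} links, torus links, graph minors, planar duality, quadrangulations.

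\section{Introduction}

A diagram of a link is a $4$-regular graph drawn on the sphere, with crossing information at its vertices. Every class of graphs therefore determines a class of links, namely those having some diagram in the class. A basic case is that of the graphs with no $K_4$ minor or, equivalently, of treewidth at most two.

Let $\mathcal L$ be the class of links that have a $K_4$-minor-free diagram. Let $\mathcal T_2$ consist of the finite connected sums of torus links $T(2,q)$, $q\neq0$, and let ${\bf dcl}(\mathcal T_2)$ consist of the finite disjoint sums of links in $\mathcal T_2$. The main theorem of Ru\'e, Thilikos, and Velona~\cite[Theorem 9]{RTV}, on which their enumeration of $\mathcal L$ rests, is the equality
\[\mathcal L={\bf dcl}(\mathcal T_2).\]

The difficulty is to identify the diagrams that cannot be cut along two edges. In~\cite{RTV}, the graph of such a diagram is first shown to exclude $K_{2,3}$. The characterisation of outerplanar graphs then supplies an outerplanar embedding, and a study of its faces and edge cuts shows that the graph is a cycle with doubled edges. Heinrich and Streicher~\cite[Lemma 4.2 and Theorem 4.3]{HS}, working on cycle decompositions, obtained the same description of these graphs by an induction that uses smooth tree decompositions; see also~\cite{HK}. Both arguments determine an abstract graph, whose embedding must still be identified before the link can be read off. In a related direction, Bodlaender, Burton, Fomin, and Grigoriev~\cite{BBFG} recognise unknot diagrams of treewidth two by a system of reduction rules on generalised diagrams.

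We prove the equality (Theorem~\ref{main}) by passing to the dual of the diagram. Since $K_4$ is self-dual, the hypothesis is unchanged. The diagrams to be identified are now those whose dual is \emph{simple}, and a single inspection of the faces around one vertex identifies them, embedding included (Lemma~\ref{core}). This step needs no induction, no counting of edge cuts, and no theorem on outerplanarity, treewidth, or disjoint paths. The rest of the proof needs neither reduced diagrams nor the invertibility of torus links.

The plan of cutting a diagram along pairs of edges is that of~\cite{RTV,HS}. The correspondence between prime diagrams and simple quadrangulations is a standard tool in knot tabulation; see for instance~\cite{CCM}. Our $K_4$ consists of an edge, two paths between its ends, and a path joining these two. The same configuration occurs in the enumerative part of~\cite[Section 5.1]{RTV}, where it is found in the diagram by parity and connectivity arguments. Our contribution is the observation that in the dual it can be written down directly.

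\paragraph{Structure of the paper.} Section~\ref{prelim} fixes the terminology and recalls textbook facts on maps and links. Section~\ref{structure} contains the proof, and Section~\ref{open} mentions two further questions.

\section{Preliminaries}\label{prelim}

\subsection{Graph-theoretic preliminaries}

Graphs are finite, and a graph is \emph{simple} if it has neither loops nor parallel edges. A \emph{$K_4$ minor} of a graph is given by four disjoint, connected, pairwise adjacent sets of vertices, its \emph{branch sets}. A subdivision of $K_4$ yields such a minor.

A \emph{map} is a connected graph with at least one edge, embedded in the sphere and considered up to orientation-preserving homeomorphism. We write $G^*$ for the dual of a map $G$, so that $G^{**}=G$. A \emph{quadrangulation} is a map in which every face has a boundary walk of length four. Quadrangulations are the duals of the $4$-regular maps, and they are bipartite because all their faces have even length.

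For $n\geq1$, let $M_n$ be the quadrangulation formed by the two poles of the sphere and $n$ meridians, each subdivided at the equator. Its graph is $K_{2,n}$. It has no $K_4$ minor, since two of the branch sets would avoid both poles and could not be adjacent.

We use two standard facts, whose proofs we recall.
\begin{itemize}
\item[(G1)] \emph{A map $G$ has a $K_4$ minor if and only if $G^*$ has one.}

Enlarge the branch sets until they cover $V(G)$, contract a spanning tree of each, and delete the loops and surplus parallel edges. This turns $G$ into a plane $K_4$ by contracting non-loops and deleting non-bridges. Duality exchanges these two operations~\cite[Section 10.2]{BM}, and the dual of a plane $K_4$ is $K_4$. The converse follows from $G^{**}=G$.

\item[(G2)] \emph{Let $G=G_1\cup G_2$, where $G_1$ and $G_2$ share exactly two vertices $x,y$, adjacent in both. Then $G$ is $K_4$-minor-free if and only if $G_1$ and $G_2$ are.}

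In a $K_4$ minor of $G$, the branch sets that avoid $\{x,y\}$ all lie on one side, say in $G_1$. Intersecting all four sets with $V(G_1)$ gives a $K_4$ minor of $G_1$, as the edge $xy$ replaces any passage through $G_2$. The other direction is clear.
\end{itemize}

\subsection{Preliminaries for knots and links}

Links are tame, unoriented, and considered up to ambient isotopy; see~\cite{Cromwell,Kawauchi} for background. We write $L(D)$ for the link represented by a diagram $D$ on the sphere. Diagrams may be disconnected and may contain circles without crossings. We call a diagram \emph{proper} if it is connected and has at least one crossing. A proper diagram $D$ is thus a $4$-regular map with crossing information, and $D^*$ is a quadrangulation with one crossing of $D$ in each face.

\paragraph{Sums of links.} The \emph{disjoint sum} $L_1\sqcup L_2$ places $L_1$ and $L_2$ on opposite sides of a sphere. A \emph{connected sum} $L_1\#L_2$ is determined by a choice of one component of each link and of one of the two ways of joining these components, once they are cut open. If the chosen component of $L_1\sqcup L_2$ lies in $L_2$, then
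\begin{equation}\label{distr}
(L_1\sqcup L_2)\#L_3=L_1\sqcup(L_2\#L_3).
\end{equation}

\paragraph{Sums of link-diagrams.} We describe the usual connected sum of diagrams, called a \emph{2-edge sum} in~\cite{RTV}, so that the duals remain visible. Let $D_1,D_2$ be proper diagrams on two spheres, and choose an edge $e_i$ of each $D_i^*$. This edge is an arc that crosses $D_i$ once. Slit the $i$-th sphere along $e_i$, obtaining a disc bounded by two copies of $e_i$. Glue the two discs into a sphere, respecting their orientations, so that dual vertices meet dual vertices and loose ends of $D_1$ meet loose ends of $D_2$. The resulting proper diagram $D$ is a 2-edge sum of $D_1$ and $D_2$. The construction has the following properties.
\begin{itemize}
\item[(S1)] \emph{The links $L(D)$ obtained in this way are exactly the connected sums of $L(D_1)$ and $L(D_2)$.} Indeed, $e_i$ may cross any prescribed component, and the two ways of matching the ends of $e_1$ with those of $e_2$ give the two ways of joining the components.

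\item[(S2)] \emph{$D$ is $K_4$-minor-free if and only if $D_1$ and $D_2$ are.} Indeed, the graph $D^*$ arises from $D_1^*$ and $D_2^*$ by identifying the ends of $e_1$ with those of $e_2$, so (G1) and (G2) apply.

\item[(S3)] \emph{A proper diagram whose dual has two parallel edges is a 2-edge sum of two proper diagrams with fewer crossings.} Indeed, the two edges form a circle. Each of the two discs it bounds contains a face of the dual, hence a crossing. Closing up each disc, by identifying its two boundary edges, reverses the construction.
\end{itemize}

\paragraph{Torus links.} Let $\sigma$ be the generator of the braid group on two strands. A \emph{closed $2$-braid diagram} is the usual diagram of the closure of a word $\sigma^{\varepsilon_1}\cdots\sigma^{\varepsilon_n}$, where $n\geq1$ and $\varepsilon_i=\pm1$. Drawing it along the equator shows that its dual is $M_n$. Since a map is determined by its dual, every diagram with dual $M_n$ is a closed $2$-braid diagram.

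The word above equals $\sigma^q$, where $q=\sum_i\varepsilon_i$. For $q\ne0$ its closure is the torus link $T(q):=T(2,q)$, which is the unknot when $q=\pm1$. For $q=0$ its closure is the trivial link $U=T(1)\sqcup T(1)$. The class $\mathcal T_2$ is the closure of $\{T(q):q\neq0\}$ under connected sums.\footnote{In~\cite{RTV}, the symbol $T(0)$ is a further name for the unknot, and the members of $\mathcal T_2$ are required to be non-split. The latter is automatic. Join two components of a link when their linking number is non-zero. For $T(q)$, $q\neq0$, the resulting graph is a vertex or an edge, and a connected sum identifies one vertex of each of two such graphs. So the graph is connected for every link in $\mathcal T_2$, whereas it is disconnected for a split link.}

\section{Structure of $K_4$-minor-free link-diagrams}\label{structure}

\begin{lemma}\label{core}
Every simple $K_4$-minor-free quadrangulation $Q$ is one of the maps $M_n$.
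\end{lemma}

\begin{proof}
In a simple graph, a closed walk of length four traces either a cycle or a path. A face bounded by a path is the entire complement of that path, and then $Q=M_1$. So assume that every face is bounded by a $4$-cycle.

Let $x$ be a vertex of maximum degree $k$, and let $a_1,\dots,a_k$ be its neighbours in cyclic order, with indices modulo $k$. Let $f_i=x\,a_i\,z_i\,a_{i+1}$ be the face between the edges $xa_i$ and $xa_{i+1}$. The $a_i$ are distinct because $Q$ is simple, and no $z_i$ equals an $a_j$ because $Q$ is bipartite.

If all the $z_i$ are one vertex $z$, then the paths $x\,a_i\,z$ divide the sphere into $k$ regions, which are the faces $f_1,\dots,f_k$. Hence $Q=M_k$.

Otherwise, we may assume that $z_k\neq z_1$. Then $a_1$ has the three neighbours $x,z_1,z_k$, so $k\geq3$ and $a_2\neq a_k$. Consequently, the boundaries of $f_1$ and $f_k$ form a $6$-cycle $x\,a_2\,z_1\,a_1\,z_k\,a_k$ with the chord $xa_1$ (see Figure~\ref{fig}). The walk
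\[W=a_2\,z_2\,a_3\cdots z_{k-1}\,a_k\]
avoids $x$ and $a_1$. Among the paths from $\{a_2,z_1\}$ to $\{a_k,z_k\}$ that use only edges of $W$, take a shortest one. It meets the $6$-cycle only in its ends. Together with the cycle and the chord, it forms a subdivision of $K_4$ whose vertices of degree three are $x$, $a_1$, and these two ends. This is a contradiction.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.05,
 b/.style={circle,draw,fill=black,inner sep=1.7pt},
 w/.style={circle,draw,fill=white,inner sep=1.7pt}]
\node[b,label=below:$x$] (x) at (0,0) {};
\node[w,label=above:$a_1$] (a1) at (0,1.3) {};
\node[b,label=above:$z_1$] (z1) at (1.6,1.3) {};
\node[w,label=right:$a_2$] (a2) at (1.6,0) {};
\node[b,label=above:$z_k$] (zk) at (-1.6,1.3) {};
\node[w,label=left:$a_k$] (ak) at (-1.6,0) {};
\draw[thick] (x)--(a2)--(z1)--(a1)--(zk)--(ak)--(x)--(a1);
\draw[thick,dashed] (a2) to[out=-100,in=-80] node[below] {$W$} (ak);
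\node at (0.8,0.65) {$f_1$};
\node at (-0.8,0.65) {$f_k$};
\end{tikzpicture}
\caption{The $K_4$ of Lemma~\ref{core}. The walk $W$ follows the remaining faces around $x$. It may repeat vertices or visit $z_1$ or $z_k$, which is why we pass to a shortest path.}\label{fig}
\end{figure}

\begin{lemma}\label{diagrams}
A proper diagram is $K_4$-minor-free if and only if it can be built from closed $2$-braid diagrams by 2-edge sums.
\end{lemma}

\begin{proof}
Closed $2$-braid diagrams are $K_4$-minor-free by (G1), since their duals $M_n$ are. By (S2), so is every diagram built from them.

Conversely, let $D$ be proper and $K_4$-minor-free. We use induction on the number of crossings. The dual $D^*$ has no loops, being bipartite, and has no $K_4$ minor, by (G1). If $D^*$ is simple, then it is some $M_n$ by Lemma~\ref{core}, so $D$ is a closed $2$-braid diagram. If not, then by (S3) and (S2), $D$ is a 2-edge sum of two proper $K_4$-minor-free diagrams with fewer crossings, and the induction hypothesis applies to both.
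\end{proof}

\begin{theorem}\label{main}
$\mathcal L={\bf dcl}(\mathcal T_2)$. Moreover, every link in this class has a connected $K_4$-minor-free diagram.
\end{theorem}

\begin{proof}
Let $\mathcal C$ be the class of links that have a proper $K_4$-minor-free diagram. By Lemma~\ref{diagrams} and (S1), $\mathcal C$ is the closure of $\{T(q):q\neq0\}\cup\{U\}$ under connected sums.

The class ${\bf dcl}(\mathcal T_2)$ contains these generators and, by~\eqref{distr}, is closed under connected sums. Hence it contains $\mathcal C$. On the other hand, $\mathcal C$ contains $\mathcal T_2$ and is closed under disjoint sums, because summing $L_1$ to one component of $U$ and $L_2$ to the other gives $L_1\sqcup L_2$. Thus $\mathcal C={\bf dcl}(\mathcal T_2)$.

Finally, $\mathcal C\subseteq\mathcal L$ by definition. An arbitrary $K_4$-minor-free diagram represents the disjoint sum of the links of its connected pieces. Each piece is proper or is a circle representing $T(1)$, so each of these links lies in $\mathcal C$, and so does their disjoint sum. Therefore $\mathcal L=\mathcal C$.
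\end{proof}

\paragraph{Note.} If one is willing to use the structure of $K_4$-minor-free graphs, Lemma~\ref{core} also follows by counting. Every simple $K_4$-minor-free graph on $N\geq3$ vertices is a spanning subgraph of a graph built from triangles by pasting along edges~\cite[Section 7.3]{Diestel}, and the latter has $2N-3$ edges and $N-2$ triangles. A quadrangulation $Q$ has $2N-4$ edges by Euler's formula, so it misses exactly one edge $xz$. As $Q$ is bipartite, $xz$ lies in all $N-2$ triangles. Hence $Q$ consists of $N-2$ paths of length two from $x$ to $z$, that is, $Q=M_{N-2}$. In this form, the lemma concerns the case of equality in the bound $2N-4$ on the number of edges of a simple triangle-free $K_4$-minor-free graph, a special case of a theorem of Thomas and Yoo~\cite{TY}.

\section{Open problems}\label{open}

The argument suggests two questions.
\begin{itemize}
\item The reduction to simple quadrangulations relies on $K_4$ being self-dual and $3$-connected, and every wheel has these properties. Can the links with a diagram that excludes the wheel with four spokes be described by a similarly local argument?
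\item The case of treewidth three is raised in~\cite{RTV}. Here duality no longer preserves the class, since the cube has treewidth three and the octahedron has treewidth four. Which simple quadrangulations have a dual of treewidth at most three?
\end{itemize}

\end{document}
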